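\documentclass[11pt]{article}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\II}{\mathrm{II}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title{A short proof of the barrier principle at infinity for varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gama, Lira, Mari and Medeiros showed that a varifold with bounded mean curvature in a sufficiently mean convex domain $\Omega$ comes closest to $\partial\Omega$ along its own boundary. We give a short proof that rests on the variation formulas for length and area. It does not need their bounded bending condition on $\partial\Omega$ and, when the mean curvature inequality is strict, it needs no bound on the growth of mass. In the equality case the original statement fails for some varifolds whose multiplicity is not bounded away from zero. We give a counterexample, and prove the statement for varifolds of positive density, in particular for all integral ones.
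\end{abstract}

\tableofcontents

\section{Introduction}

A connected minimal submanifold of dimension $\ell$ cannot touch an $\ell$-mean convex hypersurface from the inside without lying in it. This barrier principle is due to L.P. Jorge and F. Tomi \cite{JT}, and B. White \cite{White,White2} proved a version for varifolds. For noncompact submanifolds one would also like to exclude contact at infinity. For minimal surfaces in $\R^3$ this was done by W.H. Meeks and H. Rosenberg \cite{MR}, and by A. Alarc\'on, B. Drinovec Drnov\v{s}ek, F. Forstneri\v{c} and F.J. L\'opez \cite{ADFL}; more recent results on smooth submanifolds can be found in \cite{BJP,For,CM}. A theorem for varifolds of any codimension, in a curved ambient space and with a possibly singular barrier, was obtained by E.S. Gama, J.H. Lira, L. Mari and A.A. Medeiros \cite[Thm.~1]{GLMM}. We know of no proof of it other than the original one, and the purpose of this note is to give a simpler one.

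For a symmetric bilinear form $T$, the mean of its $k$ smallest eigenvalues is
\[
\PP_k^-[T]=\frac1k\,\min\big\{\Tr_\W T \ :\ \dim\W=k\big\},
\]
where $\Tr_\W$ is the trace on the subspace $\W$. We write $\Ric^{(k)}\ge -c$ if $\sum_{i=1}^k\Sect(e_0\wedge e_i)\ge -kc$ for all orthonormal vectors $e_0,\dots,e_k$. By averaging, this implies $\Ric^{(k+1)}\ge -c$. Given a varifold $\Sigma$, we denote by $\|\Sigma\|$ its weight, by $\|\partial\Sigma\|$ its boundary measure, by $\bH$ its normalized mean curvature and by $\Theta$ its density; see Section \ref{sec_var}. The geodesic ball of radius $s$ about a fixed origin is $B_s$, and $\dist(\varnothing,\partial\Omega)=\infty$.

\begin{theorem}\label{main}
Let $M^m$ be a complete, connected Riemannian manifold with $\Ric^{(\ell-1)}\ge -c$, where $2\le\ell\le m-1$ and $c\in\R$. Let $\Omega\subset M$ be open, with $\partial\Omega\neq\varnothing$ and
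\begin{equation}\label{convex}
\PP^-_{\ell-1}[\II_{\partial\Omega}]\ge\Lambda_{\ell-1},\qquad \PP^-_\ell[\II_{\partial\Omega}]\ge\Lambda_\ell
\end{equation}
in the barrier sense (Definition \ref{def_barrier}), for constants $\Lambda_{\ell-1}\in\R$ and $\Lambda_\ell\ge0$. Let $\Sigma\ne0$ be an $\ell$-dimensional varifold in $M$ with locally bounded first variation and $\spt\|\Sigma\|\subset\Omega$. Set
\[
h=\|\bH\|_\infty,\qquad r=\dist(\,\cdot\,,\partial\Omega),\qquad d=\dist\big(\spt\|\partial\Sigma\|,\partial\Omega\big).
\]
\begin{itemize}
\item[$(\mathbb A)$] If $h<\Lambda_\ell$ and $\Lambda_\ell^2\ge c$, then $\Sigma$ has nonempty boundary and
\begin{equation}\label{equal}
\dist\big(\spt\|\Sigma\|,\partial\Omega\big)=d.
\end{equation}
\item[$(\mathbb B)$] If $h<\Lambda_\ell$ and $\Lambda_\ell^2<c$, then
\begin{equation}\label{lower}
\dist\big(\spt\|\Sigma\|,\partial\Omega\big)\ge\min\Big\{\frac{\Lambda_\ell-h}{c},\,d\Big\}.
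\end{equation}
\item[$(\mathbb C)$] If $h=\Lambda_\ell$, $\Lambda_\ell^2\ge c$, $\Sigma$ is rectifiable and
\begin{equation}\label{growth}
\int^\infty\frac{s\,\di s}{\|\Sigma\|(B_s)}=\infty,
\end{equation}
then the restriction of $\|\Sigma\|$ to $\{r<d\}$ is concentrated on countably many level sets of $r$. Suppose also that $\spt\|\Sigma\|$ is connected and that
\begin{equation}\label{density}
\Theta>0\qquad\text{on }\ \spt\|\Sigma\|\setminus\spt\|\partial\Sigma\|.
\end{equation}
Then \eqref{equal} holds if $\Sigma$ has nonempty boundary, and otherwise $\Sigma$ lies in a single level set of $r$.
\end{itemize}
\end{theorem}

\begin{remark}[\textbf{Comparison with the original statement}]
In \cite{GLMM} it is further assumed that $\partial\Omega$ has locally bounded bending from outwards and, in $(\mathbb A)$ and $(\mathbb B)$, that $\spt\|\Sigma\|$ is connected and $\liminf_{s\to\infty}s^{-2}\log\|\Sigma\|(B_s)<\infty$. None of this is needed here; the removal of the bending condition is proposed as a problem in \cite[Rem.~3]{GLMM}. Our only additional hypothesis is \eqref{density}. Since $\Theta$ is upper semicontinuous away from the boundary, \eqref{density} holds whenever the multiplicity is locally bounded away from zero, and so for every integral varifold.
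\end{remark}

\begin{remark}[\textbf{The density condition cannot be omitted}]\label{rem_example}
Without \eqref{density}, that is, as stated in \cite{GLMM}, both final conclusions of $(\mathbb C)$ are false. Take $\Omega=\{x_3>0\}\subset\R^3$, $\ell=2$ and $c=\Lambda_1=\Lambda_2=0$. Let $\{t_k\}_{k\ge1}$ be dense in $[1,2]$, and let $\Sigma$ be the sum of the planes $\{x_3=t_k\}$ with multiplicities $2^{-k}$. This varifold is rectifiable and stationary, and $\|\Sigma\|(B_s)\le\pi s^2$. Its support is the slab $\{1\le x_3\le2\}$, which is connected but lies in no level set of $r$. If we add to $\Sigma$ a disc in the plane $\{x_3=2\}$, then $d=2$, while the support is still at distance $1$ from $\partial\Omega$.

The gap is in the last step of the proof of \cite[Thm.~4]{GLMM}: a continuous function that takes countably many values outside a $\|\Sigma\|$-null set may take uncountably many on $\spt\|\Sigma\|$. Our example is a variant of the one following Theorem 4 in \cite{White}. The same phenomenon is discussed by U. Menne and C. Scharrer in \cite{MS}.
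\end{remark}

\subsection{The method}

As in \cite{GLMM}, the barrier is $e^{-Kr}$ for a large constant $K$. There are two difficulties: $r$ is not smooth, and its infimum on $\Sigma$ need not be attained. In \cite{GLMM} the first is handled by perturbing the supporting hypersurfaces to avoid the cut locus, by a compactness lemma for Jacobi tensors, and by the smoothing theory of R. Greene and H. Wu \cite{GW,Wu}. The second is handled by weighted integral estimates modelled on \cite{PRS}. Case $(\mathbb C)$ also uses Menne's decomposition of varifolds \cite{Men}. We replace these tools with the following observations.
\begin{itemize}
\item[-] The length of an explicit family of curves is a smooth function touching $r$ from above, whether or not the point lies in a cut locus. The same formula applies to the distance $\varrho$ from a point.
\item[-] The support of $\Sigma$ is closed, so $e^{-Kr}-\eps\varrho$ attains a maximum on it. A computation at this one point proves $(\mathbb A)$ and $(\mathbb B)$, with no smoothing.
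\item[-] In case $(\mathbb C)$ we integrate by parts and do need smooth functions. They are obtained by gluing the touching functions in a Perron-type argument, which requires no uniform control on their Hessians or on the size of their domains.
\end{itemize}

Much of this has a classical origin. Touching functions and penalization go back to E. Calabi \cite{Cal} and H. Omori \cite{Omo}, and it is already noted in \cite[Sec.~1.1]{GLMM} that properness can replace the growth condition in $(\mathbb A)$ and $(\mathbb B)$ for smooth submanifolds with compact boundary. Partial convexity of the distance from a boundary was studied by J.-P. Sha \cite{Sha} and H. Wu \cite{Wu}, and our treatment of planes not orthogonal to $\nabla r$ follows \cite[Prop.~2]{GLMM}. Lemma \ref{lem_max} is White's. The gluing combines R. Richberg's regularized maximum \cite{Ric,HLP} with the bump construction in H. Ishii's form of Perron's method \cite{Ish}; compare the piecewise smooth approximations of L. Bungart \cite{Bun}. The cut-off functions in Section \ref{sec_var} come from the usual volume test for parabolicity, cf. \cite{Gri}.

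\section{Preliminaries}

From now on $M$, $\Omega$ and $\Sigma$ are as in Theorem \ref{main}, with $h<\infty$. We put
\[
A=\spt\|\Sigma\|,\qquad \Gamma=\spt\|\partial\Sigma\|\subset A,\qquad F[v]=\PP_\ell^-[\nabla^2v]-h|\nabla v|.
\]
The operator $F$ is concave and positively homogeneous in the pair $(\nabla v,\nabla^2v)$, hence superadditive, and it is nondecreasing in $\nabla^2v$. We write $\nabla^\W v$ for the projection of $\nabla v$ onto $\W$. A \emph{lower support} for a function $w$ at $x\in A$ is a function $\phi$, smooth near $x$ in $M$, such that $\phi(x)=w(x)$ and $\phi\le w$ on $A$ near $x$. Subtracting $\dist(\cdot,x)^4$ from $\phi$ makes the inequality strict away from $x$ and does not change $F[\phi](x)$.

\begin{definition}\label{def_barrier}
Condition \eqref{convex} holds \emph{in the barrier sense} if, for all $y\in\partial\Omega$ and $\eps>0$, there is a smooth hypersurface $S\ni y$ that bounds an open set disjoint from $\Omega$ and satisfies
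\[
\PP_k^-[\II_S](y)>\Lambda_k-\eps\qquad\text{for }k=\ell-1\text{ and }k=\ell.
\]
Here $\II_S(X,X)=\langle\nabla_XX,\nu\rangle$, and $\nu$ is the unit normal pointing out of that open set. Such an $S$ is said to support $\Omega$ at $y$.
\end{definition}

All the comparison geometry that we need is contained in the next lemma.

\begin{lemma}\label{lem_var}
Let $\gamma:[0,t]\to M$, $t>0$, be a unit speed geodesic from $y$ to $x$, and let $S$ be a hypersurface through $y$ with unit normal $\gamma'(0)$. Given $f\in C^\infty([0,t])$ with $f(t)=1$, set
\[
a_k=k\left(-f(0)^2\,\PP_k^-[\II_S](y)+\int_0^t\big(f'^2+cf^2\big)\right),\qquad k=\ell-1,\ \ell.
\]
Then there is a smooth function $\bar r\ge\dist(\cdot,S)$ near $x$ such that, at $x$, we have $\bar r=t$, $|\nabla\bar r|=1$ and
\begin{equation}\label{trace}
\Tr_\W\nabla^2\bar r\le\big(1-|\nabla^\W\bar r|^2\big)\,a_\ell+|\nabla^\W\bar r|^2\,a_{\ell-1}
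\end{equation}
for every $\ell$-plane $\W\subset T_xM$. If $f(0)=0$, then also $\bar r\ge\dist(\cdot,y)$.
\end{lemma}

\begin{proof}
Near $y$, the hypersurface $S$ consists of the points $\exp_y(X+q(X)\gamma'(0))$ with $X\perp\gamma'(0)$, where $q$ is smooth and $q(X)=O(|X|^2)$. Write $\xi\in T_xM$ as $\xi=\xi_0\gamma'(t)+E(t)$, with $E$ parallel along $\gamma$ and orthogonal to $\gamma'$. For small $\xi$, the curve
\[
\gamma_\xi(s)=\exp_{\gamma(s)}\Big(f(s)E(s)+\Big[\frac st\,\xi_0+\Big(1-\frac st\Big)q\big(f(0)E(0)\big)\Big]\gamma'(s)\Big),\qquad s\in[0,t],
\]
starts on $S$ (at $y$, if $f(0)=0$) and ends at $\exp_x\xi$. Define $\bar r(\exp_x\xi)$ to be its length. Then $\bar r$ is smooth near $x$, has the stated lower bounds, and $\bar r(x)=t$.

The variation $\lambda\mapsto\gamma_{\lambda\xi}$ has variation field $fE+(s/t)\xi_0\gamma'$. Its initial point moves in $S$ and its final point moves along a geodesic. Thus the first and second variation formulas for length give $\nabla\bar r(x)=\gamma'(t)$ and
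\[
\nabla^2\bar r(\xi,\xi)=-f(0)^2\,\II_S\big(E(0),E(0)\big)+\int_0^t\big(f'^2-f^2\,\Sect(\gamma'\wedge E)\big)|E|^2 .
\]
This does not depend on $\xi_0$. For $k=\ell-1,\ell$, its trace on any $k$-plane orthogonal to $\gamma'(t)$ is at most $a_k$, because $\Ric^{(k)}\ge-c$. Since $\ell\le m-1$, any $\ell$-plane $\W$ has an orthonormal basis
\[
e_1,\ \dots,\ e_{\ell-1},\ \cos\vartheta\,\gamma'(t)+\sin\vartheta\,e_\ell,
\]
with $e_1,\dots,e_\ell$ orthonormal in $\gamma'(t)^\perp$. Then $|\nabla^\W\bar r|^2=\cos^2\vartheta$, and
\[
\Tr_\W\nabla^2\bar r=\sin^2\vartheta\sum_{i=1}^{\ell}\nabla^2\bar r(e_i,e_i)+\cos^2\vartheta\sum_{i=1}^{\ell-1}\nabla^2\bar r(e_i,e_i)\le a_\ell\sin^2\vartheta+a_{\ell-1}\cos^2\vartheta.\qedhere
\]
\end{proof}

\section{The barrier function}

Fix a point $o\in\partial\Omega$ and let $\varrho=\dist(\cdot,o)$. Since $A$ is closed and contained in $\Omega$, we have $\varrho_0:=\inf_A\varrho>0$.

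\begin{proposition}\label{prop_barrier}
Given $R>0$, set $\Lambda=\Lambda_\ell$ if $\Lambda_\ell^2\ge c$ and $\Lambda=\Lambda_\ell-cR$ otherwise, and suppose that $h\le\Lambda$. Then there are constants $K,C>0$ with the following property. For every $\eps>0$ and every $x\in A$ with $r(x)<R$, the function
\[
u_\eps=e^{-Kr}-e^{-KR}-\eps\varrho
\]
has a lower support $\phi$ at $x$ such that
\begin{equation}\label{Fphi}
F[\phi](x)>Ke^{-KR}(\Lambda-h)-C\eps.
\end{equation}
\end{proposition}

\begin{proof}
Let $t=r(x)\in(0,R)$, and let $\gamma:[0,t]\to M$ be a minimizing geodesic from a nearest point $y\in\partial\Omega$ to $x$. If $S$ supports $\Omega$ at $y$, then $\dist(\cdot,S)\ge r$ on $\Omega$, so $\gamma$ minimizes the distance from $S$ to $x$ and is orthogonal to $S$. As $\gamma((0,t])\subset\Omega$, the vector $\gamma'(0)$ is the normal $\nu$ of Definition \ref{def_barrier}.

If $\Lambda_\ell^2\ge c$, take $f(s)=e^{\Lambda_\ell(t-s)}$, for which $\int_0^t(f'^2+cf^2)\le2\Lambda_\ell^2\int_0^tf^2=\Lambda_\ell(f(0)^2-1)$. Otherwise, take $f\equiv1$. In either case
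\[
-\Lambda_\ell f(0)^2+\int_0^t\big(f'^2+cf^2\big)\le-\Lambda.
\]
Choose $S$ with $\PP_k^-[\II_S](y)>\Lambda_k-\eps/f(0)^2$ for $k=\ell-1,\ell$, and let $\bar r\ge r$ be given by Lemma \ref{lem_var}. Then $a_k\le k\big(\eps-\Lambda+(\Lambda_\ell-\Lambda_k)f(0)^2\big)$, and therefore
\[
a_\ell\le\ell(\eps-\Lambda),\qquad a_{\ell-1}\le\ell(\eps-\Lambda)+K,\qquad\text{with }\ K:=1+\Lambda_\ell+\ell\,|\Lambda_\ell-\Lambda_{\ell-1}|\,e^{2\Lambda_\ell R}.
\]
By \eqref{trace}, every $\ell$-plane $\W\subset T_xM$ satisfies
\[
\Tr_\W\nabla^2e^{-K\bar r}=Ke^{-Kt}\Big(K|\nabla^\W\bar r|^2-\Tr_\W\nabla^2\bar r\Big)\ge\ell Ke^{-Kt}(\Lambda-\eps),
\]
whence $F[e^{-K\bar r}](x)\ge Ke^{-Kt}(\Lambda-h-\eps)\ge Ke^{-KR}(\Lambda-h)-K\eps$.

Next, fix $f_0\in C_c^\infty((-\varrho_0,\varrho_0))$ with $f_0(0)=1$, independently of $x$, and let $C_0=\int_\R(f_0'^2+|c|f_0^2)$. Apply Lemma \ref{lem_var} to a minimizing geodesic from $o$ to $x$, to any hypersurface orthogonal to it at $o$, and to $f(s)=f_0(s-\varrho(x))$. Now $f(0)=0$ and $a_k\le\ell C_0$. We obtain a smooth $\bar\varrho\ge\varrho$ near $x$, with $\bar\varrho(x)=\varrho(x)$ and $F[-\bar\varrho\,](x)\ge-C_0-h$. By superadditivity, the lower support $\phi=e^{-K\bar r}-e^{-KR}-\eps\bar\varrho$ satisfies \eqref{Fphi} with $C=K+C_0+h+1$.
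\end{proof}

\section{Smooth approximation}

This section is used only in case $(\mathbb C)$. For $\tau>0$, choose a smooth convex function $\beta$ on $\R$ with $\beta(s)=s_+:=\max\{s,0\}$ when $|s|\ge\tau$. The regularized maximum of two smooth functions is
\[
v=\max\nolimits_\tau(v_1,v_2):=v_2+\beta(v_1-v_2).
\]
It lies between $\max\{v_1,v_2\}$ and $\max\{v_1,v_2\}+\tau$, and equals $v_2$ where $v_1\le v_2-\tau$. With $\theta=\beta'(v_1-v_2)\in[0,1]$, we have $\nabla v=\theta\nabla v_1+(1-\theta)\nabla v_2$ and $\nabla^2v\ge\theta\nabla^2v_1+(1-\theta)\nabla^2v_2$. Hence
\begin{equation}\label{regmax}
F\big[\max\nolimits_\tau(v_1,v_2)\big]\ge\min\big\{F[v_1],F[v_2]\big\}.
\end{equation}

\begin{lemma}\label{lem_approx}
Let $\kappa>0$, and let $w:A\to[0,\infty)$ be continuous with compact support. Suppose that, at each point $x$ where it is positive, $w$ has a lower support $\phi$ with $F[\phi](x)>-\kappa$. Then for every $\delta>0$ there is a function $v$, smooth near $A$, such that
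\[
w-\delta<v<w\quad\text{and}\quad F[v]>-\kappa\qquad\text{on }A.
\]
\end{lemma}

\begin{proof}
Let $\mathscr V$ be the family of functions $v$, smooth near $A$, with $F[v]>-\kappa$ on $A$ and $\sup_A(v-w)<0$. It contains the negative constants. By \eqref{regmax} with $\tau$ small, any finitely many members of $\mathscr V$ have a common upper bound in $\mathscr V$. The envelope $\underline w=\sup_{v\in\mathscr V}v$ is lower semicontinuous on $A$, and $0\le\underline w\le w$. Thus $w-\underline w$ is upper semicontinuous, nonnegative and compactly supported, and it attains its maximum $\alpha\ge0$ at some $x\in A$.

For $\delta>0$, the relatively open sets $\{v>w-\alpha-\delta\}$, $v\in\mathscr V$, cover $A$, and the one given by $v\equiv-\delta/2$ has compact complement in $A$. Taking an upper bound over a finite subcover, we see that
\begin{equation}\label{dini}
\text{for every $\delta>0$ there is $v\in\mathscr V$ with }\ v>w-\alpha-\delta\ \text{ on }A.
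\end{equation}
It remains to prove that $\alpha=0$.

Suppose that $\alpha>0$. Then $w(x)>0$, so there is a lower support $\phi$ at $x$ as in the statement, which we may take to be strict away from $x$. Choose a small ball $B$ about $x$, and then $\delta\in(0,\alpha)$, such that
\[
F[\phi]>-\kappa\ \text{ and }\ \phi\le w\quad\text{on }A\cap\overline B,\qquad\quad\phi\le w-3\delta\quad\text{on }A\cap\partial B.
\]
Let $v$ be given by \eqref{dini} for this $\delta$, and put $\tilde\phi=\phi-\alpha+\delta$. Then
\[
\tilde\phi\le w-(\alpha-\delta)\quad\text{on }A\cap\overline B,\qquad\quad\tilde\phi<v-\delta\quad\text{on }A\cap\partial B.
\]
Consider the function equal to $\max_\tau(\tilde\phi,v)$ in $B$ and to $v$ outside $B$. For $\tau<\delta$ it coincides with $v$ near $A\cap\partial B$, so it is smooth near $A$. For small $\tau$ it belongs to $\mathscr V$, by \eqref{regmax}. But its value at $x$ is at least $\tilde\phi(x)=\underline w(x)+\delta$, contradicting the definition of $\underline w$.
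\end{proof}

\section{Maximum principle and parabolicity for varifolds}\label{sec_var}

Our reference for varifolds is \cite{Sim}. The varifold $\Sigma$ is a Radon measure on the bundle of pairs $(x,\W)$, where $\W\subset T_xM$ is an $\ell$-plane, and $\|\Sigma\|$ is its projection to $M$. The measure $\|\partial\Sigma\|$ is the part of the total first variation that is singular with respect to $\|\Sigma\|$, and the absolutely continuous part of the first variation defines $\bH$. Thus
\begin{equation}\label{first}
\int\big(\mathrm{div}^\W Z+\ell\langle\bH,Z\rangle\big)\,\di\Sigma=0
\end{equation}
for every $C^1$ vector field $Z$ with compact support in $M\setminus\Gamma$. After multiplying by a cut-off function, it is enough that $Z$ be $C^1$ near $A$ and that $A\cap\spt Z$ be compact and disjoint from $\Gamma$. If $Z=\zeta\nabla v$ is such a field, with $\zeta\ge0$ of class $C^1$ and $v$ smooth, then $|\bH|\le h$ gives
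\begin{equation}\label{basic}
\int\big(\ell\,\zeta F[v]+\langle\nabla^\W\zeta,\nabla^\W v\rangle\big)\,\di\Sigma\le0.
\end{equation}

We also recall the monotonicity formula \cite[\S17]{Sim}. Each $p\in M$ has a radius $s_p>0$ such that, for every $\ell$-varifold $V$ with normalized mean curvature at most $h$,
\begin{equation}\label{mono}
s\longmapsto e^{\ell(1+h)s}s^{-\ell}\,\|V\|(B_s(p))\qquad\text{is nondecreasing}
\end{equation}
as long as $s\le s_p$ and $B_s(p)$ misses the boundary of $V$. Indeed, let $\rho=\dist(\cdot,p)$, and take $s_p$ so small that $\rho^2/2$ is smooth on $B_{s_p}(p)$ with Hessian at least $1-\rho$. If $\eta$ is a nonincreasing cut-off approximating the indicator function of $[0,1)$, the field $\eta(\rho/s)\rho\nabla\rho$ gives $sI'\ge\ell(1-(1+h)s)I$ for $I(s)=\int\eta(\rho/s)\,\di\|V\|$, and \eqref{mono} follows. Consequently the density
\[
\Theta(p)=\lim_{s\to0}\frac{\|\Sigma\|(B_s(p))}{\omega_\ell s^\ell},
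\]
where $\omega_\ell$ is the volume of the unit ball of $\R^\ell$, exists and is upper semicontinuous on $M\setminus\Gamma$. If $\Sigma$ is rectifiable, then $\Theta$ equals the multiplicity, and so is positive, $\|\Sigma\|$-almost everywhere there.

The first of our two tools is White's maximum principle \cite{White,White2}.

\begin{lemma}[\textbf{Maximum principle}]\label{lem_max}
If $\phi$ is smooth near $x\in A\setminus\Gamma$ and $\phi|_A$ has a local maximum at $x$, then $F[\phi](x)\le0$.
\end{lemma}

\begin{proof}
Suppose not. After subtracting $\dist(\cdot,x)^4$ and a constant from $\phi$, we can find a ball $B$ about $x$ with $\overline B\cap\Gamma=\varnothing$, such that $F[\phi]>0$ on $\overline B$, $\phi(x)>0$, and $\phi<0$ on $A\cap\partial B$. In \eqref{basic} take $v=\phi$, and $\zeta=\phi_+^2$ in $B$, $\zeta=0$ elsewhere. Both terms of the integrand are nonnegative, and the first is positive near $x\in\spt\|\Sigma\|$, a contradiction.
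\end{proof}

\begin{proposition}[\textbf{Parabolicity}]\label{prop_para}
Assume \eqref{growth}. Let $v_j$ be functions, smooth near $A$, that converge locally uniformly on $A$ to a function $w\ge0$. Suppose that, for some numbers $\kappa_j\downarrow0$,
\[
v_j\le1\ \text{ and }\ F[v_j]\ge-\kappa_j\quad\text{on }A,\qquad\quad v_j<0\quad\text{on }\Gamma.
\]
Then $\|\Sigma\|(\{w=w(p)\})>0$ for every $p\in A$ with $w(p)>0$ and $\Theta(p)>0$.
\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(M)$, apply \eqref{basic} with $v=v_j$ and $\zeta=\psi^2v_+^2$. By Young's inequality, $\langle\nabla^\W\zeta,\nabla^\W v\rangle\ge\psi^2v_+|\nabla^\W v|^2-v_+^3|\nabla\psi|^2$. Letting $j\to\infty$, we find
\begin{equation}\label{cacc}
\limsup_{j\to\infty}\int\psi^2(v_j)_+|\nabla^\W v_j|^2\,\di\Sigma\le\int|\nabla\psi|^2\,\di\|\Sigma\|.
\end{equation}
For large $k$ let $b_k=4^k/\|\Sigma\|(B_{2^k})$, so that $\sum b_k=\infty$ by \eqref{growth}. Choose $\psi_k\in C_c^\infty(B_{2^k})$ with $\psi_k=1$ on $B_{2^{k-1}}$ and $|\nabla\psi_k|\le4\cdot2^{-k}$. Their gradients vanish outside disjoint annuli, so
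\[
\psi=\frac{\sum_{k=n}^Nb_k\psi_k}{\sum_{k=n}^Nb_k}\qquad\text{satisfies}\qquad\psi=1\ \text{ on }B_{2^{n-1}},\qquad\int|\nabla\psi|^2\,\di\|\Sigma\|\le\frac{16}{\sum_{k=n}^Nb_k}.
\]
Insert this in \eqref{cacc} and let $N\to\infty$. As $n$ is arbitrarily large, $(v_j)_+|\nabla^\W v_j|^2\to0$ in $L^1_{\rm loc}(\Sigma)$.

Let $\chi\ge0$ be a smooth function on $\R$ with compact support in $(0,\infty)$. Since $\chi'(s)^2$ is bounded by a multiple of $s_+$, we have $\nabla^\W\chi(v_j)\to0$ in $L^2_{\rm loc}(\Sigma)$. Moreover, $\chi(v_j)$ vanishes near $\Gamma$. We may thus take $Z=\chi(v_j)Y$ in \eqref{first}, for any compactly supported $C^1$ field $Y$ on $M$, and in the limit
\begin{equation}\label{split}
\int\chi(w)\big(\mathrm{div}^\W Y+\ell\langle\bH,Y\rangle\big)\,\di\Sigma=0.
\end{equation}
In other words, the varifold $V=\chi(w)\Sigma$ has no boundary and has mean curvature at most $h$. If $\chi\le1$ and $\chi=1$ near $w(p)$, then $V=\Sigma$ near $p$, and \eqref{mono} gives
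\[
\int_{B_{s_p}(p)}\chi(w)\,\di\|\Sigma\|\ge e^{-\ell(1+h)s_p}\,\omega_\ell s_p^\ell\,\Theta(p)>0.
\]
This lower bound is independent of $\chi$. We conclude by shrinking $\spt\chi$ to the point $w(p)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\Gamma\subset A$, we always have $\dist(A,\partial\Omega)=\inf_Ar\le d$.

\begin{proof}[Proof of $(\mathbb A)$ and $(\mathbb B)$]
Suppose that \eqref{equal}, respectively \eqref{lower}, fails. Then we can choose $R$ with $\inf_Ar<R<d$, and with $R<(\Lambda_\ell-h)/c$ in case $(\mathbb B)$. Proposition \ref{prop_barrier} applies with $\Lambda>h$. For small $\eps$ the function $u_\eps$ is positive somewhere on $A$. As $u_\eps\le1-\eps\varrho$, $A$ is closed and $M$ is complete, $u_\eps|_A$ attains a positive maximum at some point $x$. Then $r(x)<R<d$, so $x\notin\Gamma$. The lower support $\phi$ of Proposition \ref{prop_barrier}, restricted to $A$, also has a local maximum at $x$. Lemma \ref{lem_max} yields
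\[
0\ge F[\phi](x)>Ke^{-KR}(\Lambda-h)-C\eps,
\]
which is absurd for small $\eps$. Finally, \eqref{equal} forces $d<\infty$, so in case $(\mathbb A)$ the boundary is nonempty.
\end{proof}

\begin{proof}[Proof of $(\mathbb C)$]
We may assume that $d>0$. Fix $R\in(0,d)$ and apply Proposition \ref{prop_barrier}, now with $\Lambda=h$. On $A$, the function $(u_\eps)_+$ has compact support, is at most $1$, and vanishes where $r\ge R$, in particular on $\Gamma$. By \eqref{Fphi}, it satisfies the hypotheses of Lemma \ref{lem_approx} with $\kappa=C\eps$. Taking $\delta=\eps=1/j$, we obtain functions $v_j$ as in Proposition \ref{prop_para}, with limit $w=(e^{-Kr}-e^{-KR})_+$. Since $R<d$ is arbitrary, $\|\Sigma\|(\{r=t\})>0$ for every $t$ in the set
\[
T=\big\{r(p)\ :\ p\in A,\ r(p)<d,\ \Theta(p)>0\big\}.
\]
As $\|\Sigma\|$ is $\sigma$-finite, $T$ is countable. This proves the first assertion, because $\Theta>0$ almost everywhere on $\{r<d\}$.

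If $A$ is connected and \eqref{density} holds, then $r(A)$ is an interval whose intersection with $(0,d)$ is the countable set $T$. There are only two possibilities. Either $T=\varnothing$, and then \eqref{equal} holds and $\Gamma\neq\varnothing$. Or $r$ is constant on $A$ with value less than $d$, and then $\Gamma=\varnothing$, since $r\ge d$ on $\Gamma$.
\end{proof}

\begin{remark}[\textbf{Indecomposable varifolds}]
The original form of $(\mathbb C)$ is also true, without \eqref{density}, if connectedness of the support is replaced by indecomposability in the sense of \cite{Men}. Indeed, letting $\chi$ increase to the indicator function of $(0,\infty)$ in \eqref{split} shows that, for each $R<d$, the set $\{r<R\}$ has zero distributional boundary with respect to $\Sigma$. If $\Sigma$ is indecomposable, this set or its complement is therefore $\|\Sigma\|$-null. Hence $r$ is constant on $A$ as soon as $\inf_Ar<d$, and we have the same two possibilities as above.
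\end{remark}

\end{document}
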